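# The exact range of Koszul duality in unbounded derived categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouhada, Huang and Liu proved Koszul duality for complexes supported in a two-parameter family of wedges in $\mathbb Z^2$. For every Koszul algebra, we determine exactly which support regions stable under the Koszul functors carry a duality. Between complexes with torsion cohomology and complexes with complete cohomology, the duality holds on every such region other than the whole plane. For the full unbounded derived categories of torsion and of complete modules we give a necessary and sufficient condition, with no gradability hypothesis. The condition fails for a Koszul algebra with three generators, and this example answers a question of Positselski in the negative.

## 1. Introduction

Throughout, $k$ is a field, $Q$ is a locally finite quiver, $A=kQ/(R)$ is a Koszul algebra with $R\subseteq kQ_2$, and $B=A^!$ is its Koszul dual, defined on the opposite quiver. Both algebras are graded by path length, and paths are composed from right to left. Modules are unitary left modules of arbitrary dimension. They are not graded unless we say so.

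### 1.1. Supports

Suppose that $Q$ is *gradable*: there is a function $x\mapsto |x|\in\mathbb Z$ on the vertices which every arrow raises by one. This setting includes graded modules over an arbitrary Koszul algebra, since these are the modules over its covering with vertex set $Q_0\times\mathbb Z$.

For a complex $M$ of $B$-modules, place $e_xM^i$ at the point $(i,\,i-|x|)$. For a complex $N$ of $A$-modules, place $e_xN^n$ at the point $(n+|x|,\,n)$. We write $(i,n)$ for the coordinates on $\mathbb Z^2$.

The two Koszul functors spread supports in the directions $(1,0)$ and $(0,-1)$. We therefore call $\Sigma\subseteq\mathbb Z^2$ a *staircase* if it is stable under adding these two vectors. A *quadrant* is a set $\{i\le a,\ n\ge b\}$. A staircase that omits $(a,b)$ misses this whole quadrant.

### 1.2. Known results

The main theorem of Bouhada, Huang and Liu [BHL, Theorem 5.7] is as follows. For real $p\ge1$ and $q\ge0$, the Koszul functors are inverse equivalences between the derived categories of complexes supported, for some $c$, in the wedge
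$$pn-(p-1)i\le c,\qquad qn-(q+1)i\le c. \tag{1}$$
The case $(p,q)=(1,0)$ is the duality of Beilinson, Ginzburg and Soergel [BGS, 2.12.1] and of Mazorchuk, Ovsienko and Stroppel [MOS]. The graded form of the two-parameter theorem is [BHLL, 5.16]. Bouhada [Bo] has since identified the image of the bounded derived category of a finite-dimensional Koszul algebra.

Every wedge (1) lies in a half-plane $n-i\le c'$, on which the internal degree is bounded on one side. For connected graded algebras, such complexes are covered by Positselski's homogeneous duality [P1, Appendix A]. The dualities of Fløystad, Lefèvre and Keller, and Positselski [Fl, Ke, P1] allow all complexes, but they replace quasi-isomorphisms by a finer class of maps on at least one side.

Equivalences between torsion and complete objects in ordinary unbounded derived categories are known under finiteness hypotheses such as proxy-smallness or finite cohomological dimension [DG, DGI, P2, VY].

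Finally, let $\mathcal C$ be the graded dual coalgebra of a connected Koszul algebra with finite-dimensional components. Positselski [P3] proved that
$$\Upsilon:D(\mathcal C\text{-Comod})\to D(\mathcal C^*\text{-Mod}),\qquad \Theta:D(\mathcal C\text{-Contra})\to D(\mathcal C^*\text{-Mod})$$
are fully faithful on bounded below and on bounded above complexes, respectively. The introduction of [P3] leaves open whether they are fully faithful on unbounded complexes.

### 1.3. New results

We use the usual Koszul functor $G$, and the functor $\hat F$ obtained from the usual functor $F$ by totalizing with products. Both are defined in §2, and both descend to the whole unbounded derived categories. On the wedges (1) they agree, up to signs, with the functors of [BHL].

A $B$-module is *torsion* if each of its elements is killed by some $B_{\ge t}$.

An $A$-module $X$ is *complete* if the following holds. For every family of vertices $(x_j)_{j\in J}$ and every row-finite matrix with entries $a_{jl}\in e_{x_j}A_1e_{x_l}$, the map
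$$\prod_j e_{x_j}X\to\prod_j e_{x_j}X,\qquad (\xi_j)\mapsto\Big(\xi_j-\sum_l a_{jl}\xi_l\Big) \tag{2}$$
is bijective. This definition is modelled on Positselski's contramodules.

Products are exact, so complete modules are closed under kernels, cokernels, extensions and products. They form an abelian category $\operatorname{Cpl}A$. It contains every module killed by some $A_{\ge t}$, and hence every inverse limit of such modules.

Write $D^\Sigma(B)$ and $D^\Sigma(A)$ for the full subcategories of the unbounded derived categories formed by the complexes whose *cohomology* is supported in $\Sigma$. The subscripts "tors" and "cpl" require in addition that the cohomology modules be torsion, respectively complete.

**Theorem A.** *Let $Q$ be gradable and let $\Sigma\ne\mathbb Z^2$ be any staircase. Then*
$$\hat F:D^\Sigma_{\rm tors}(B)\longrightarrow D^\Sigma_{\rm cpl}(A)$$
*is an equivalence with quasi-inverse $G$.*

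Taking the union over $\Sigma$ gives a single triangle equivalence. Its only boundedness condition is that the cohomology vanish on some quadrant.

**Theorem B.** *Let $Q$ be gradable and let $\Sigma$ be any staircase, possibly $\mathbb Z^2$. Then $\hat F:D^\Sigma(B)\to D^\Sigma(A)$ is an equivalence if and only if both of the following hold.*

- *(a) $\Sigma$ contains no line $\{i\}\times\mathbb Z$, or every $Be_x$ is finite-dimensional.*
- *(b) $\Sigma$ contains no line $\mathbb Z\times\{n\}$, or every $e_xA$ is finite-dimensional.*

*The quasi-inverse is then $G$.*

A set lies in a staircase without such lines exactly when it meets every quadrant in a finite set. So, for every Koszul algebra, the duality holds for all complexes whose cohomological support has this property.

The wedges (1) contain no such lines. Unless $(p,q)=(1,0)$, one of their two inequalities can be deleted. The staircase $\{n\le i^3\}\cup\{n^3\le i\}$ also qualifies. It contains a translate of every wedge and lies in no half-plane.

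Next we drop both the boundedness and the gradability. For general $Q$, we regard $B$ as a dg algebra with arrows in degree $1$ and zero differential. Then $D(B)$ is its derived category, and $D(\operatorname{Tors}B)$ is the homotopy category of torsion dg modules localized at quasi-isomorphisms. For gradable $Q$, these are the ordinary derived categories of all $B$-modules and of torsion $B$-modules (§2). In all cases $D(A)=D(\operatorname{Mod}A)$.

Put $B_{x,t}=Be_x/B_{\ge t}e_x$, and consider the following condition on the graded algebra $B$.

> **(P)** For every vertex $x$ and every $t\ge1$, there are $t'\ge t$ and $\ell\ge1$ such that $\operatorname{Ext}^\ell(B_{x,t},X)\to\operatorname{Ext}^\ell(B_{x,t'},X)$ is zero for all graded modules $X$. Here Ext is taken in the category of graded modules.

**Theorem C.** *For any locally finite $Q$, the following are equivalent.*

1. *$\hat F:D(\operatorname{Tors}B)\to D(\operatorname{Cpl}A)$ is an equivalence. Its quasi-inverse is then $G$.*
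2. *$D(\operatorname{Tors}B)\to D(B)$ is fully faithful.*
3. *$D(\operatorname{Cpl}A)\to D(A)$ is fully faithful.*
4. *$B$ satisfies (P).*
5. *$A^{\rm op}$ satisfies (P).*

Theorem C concerns complexes with torsion or complete *terms*, whereas Theorem A imposes these conditions only on cohomology.

**Theorem D.**

1. *The conditions of Theorem C hold if one of $A$ and $B$ is finite-dimensional, has finite global dimension, is connected and commutative, or is monomial.*
2. *They fail for the Koszul algebra*
$$B=k\langle y,z,w\rangle/(zy-yz,\ z^2,\ zw,\ wy,\ wz,\ w^2)$$
*and for its gradable covering. In particular, Theorem A is false for $\Sigma=\mathbb Z^2$.*
3. *Let $\mathcal C$ be the graded dual coalgebra of this algebra, so that $\mathcal C^*=\prod_sB_s$. Then $\Upsilon$ is not fully faithful for $\mathcal C$, and $\Theta$ is not fully faithful for $\mathcal C^{\rm op}$.*

The constructions in §2 and the resolutions in Lemma 2(a) are classical, and our homotopy arguments are forms of the homological perturbation lemma. The main step is to reduce the duality to the interchange of one direct sum with one product, and to decide when that interchange is valid.

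## 2. The Koszul functors

Put $S=\bigoplus_x ke_x$ and $V=kQ_1$, and write $\otimes$ for $\otimes_S$. **Products of graded $S$-modules are formed separately at each vertex and in each degree.** Set
$$C_0=S,\qquad C_1=V,\qquad C_s=\bigcap_j V^{\otimes j}\otimes R\otimes V^{\otimes (s-2-j)}\quad(s\ge2).$$
The spaces $e_xA_r$ and $e_xC_s$ are finite-dimensional, so $A_r\otimes-$ and $C_s\otimes-$ commute with products.

We use the following standard facts. See [BGS, §2] and, for locally finite quivers, [BHL, §4] and [BHLL, §3].

- The space $e_xC_se_{x'}$ is dual to $e_{x'}B_se_x$.
- The algebras $B$, $A^{\rm op}$ and $B^{\rm op}$ are Koszul, and $(B^{\rm op})^!=A^{\rm op}$.
- The Koszul complexes $\bigoplus A_r\otimes C_s$ and $\bigoplus C_s\otimes A_r$ are exact in each weight $r+s>0$. Their differentials move the adjacent letter of $C_s$ into $A_r$.

For an arrow $\alpha$, let $\alpha^*\in B_1$ be the opposite arrow. On a dg $B$-module, $\alpha^*$ has degree $1$ and anticommutes with $d$.

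If $Q$ is gradable, a complex $M$ of $B$-modules becomes a dg module when we put $e_xM^i$ in degree $i-|x|$ and multiply the differential on $e_xM$ by $(-1)^{|x|}$. This identifies the two kinds of objects, and their homotopy and derived categories. From now on we use dg modules. On both sides, the component at vertex $x$ in degree $n$ then sits at the point $(n+|x|,n)$.

Give $A$ cohomological degree $0$, and give $C_s$ degree $-s$. For a dg $B$-module $M$, define complexes of $A$-modules
$$FM=\bigoplus_rA_r\otimes M\ \subseteq\ \hat FM=\prod_rA_r\otimes M,\qquad d(a\otimes m)=a\otimes dm+\sum_\alpha a\alpha\otimes\alpha^*m .$$
For a complex $N$ of $A$-modules, define dg $B$-modules
$$GN=\bigoplus_sC_s\otimes N\ \subseteq\ \hat GN=\prod_sC_s\otimes N,\qquad d=(-1)^s(1\otimes d+\partial)\ \text{ on }C_s\otimes N.$$
Here $\partial$ lets the rightmost letter of $C_s$ act on $N$, and is zero for $s=0$. The element $\alpha^*$ deletes the leftmost letter of a word if that letter is $\alpha$, and kills all other words.

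The differentials square to zero because $\sum\alpha\beta\otimes\beta^*\alpha^*m\in R\otimes M$ and $C_2=R$. All four functors respect homotopies and cones. The terms of $\hat FM$ are complete, and $GN$ is torsion.

Since $C$ is dual to $B$, the graded $B$-module $\hat GN$ is coinduced from $S$. Explicitly, a homogeneous $S$-linear map $f:M\to N$ corresponds to the $B$-linear map with components
$$m\mapsto(-1)^{s\deg f}\sum\alpha_1\cdots\alpha_s\otimes f(\alpha_s^*\cdots\alpha_1^*m).$$
The elements of $\hat GN$ killed by $B_{\ge t}$ are those concentrated in $s<t$. So $GN$ is the torsion submodule of $\hat GN$.

We obtain an isomorphism of Hom complexes
$$\operatorname{Hom}_A(FM,N)\cong\operatorname{Hom}_B(M,\hat GN). \tag{3}$$
Indeed, both sides are $\operatorname{Hom}_S(M,N)$ with the differential $f\mapsto df-(-1)^{\deg f}\big(fd+\sum_\alpha\alpha f\alpha^*\big)$.

We write $HM$ for the cohomology of $M$, with zero differential.

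**Lemma 1.** *Fix a vertex and a degree. If all $A_r\otimes HM$ vanish there, so does $H(\hat FM)$. If all $C_s\otimes HN$ vanish there, so does $H(GN)$.*

*Proof.* The first nonzero component of a cycle of $\hat FM$ is a cycle of $A_r\otimes M$, and hence a boundary there. Subtracting the differential of a preimage moves the first nonzero component to a larger $r$. The successive preimages sum to an element of the product, whose differential is the given cycle.

For $GN$, use the last nonzero component in the same way. The process then terminates. ∎

Thus $\hat F$ and $G$ preserve acyclicity, and they define triangle functors between $D(B)$ and $D(A)$.

If $Q$ is gradable, $A_r\otimes-$ moves supports by $(r,0)$ and $C_s\otimes-$ moves them by $(0,-s)$. So for every staircase $\Sigma$,
$$\hat F\big(D^\Sigma(B)\big)\subseteq D^\Sigma_{\rm cpl}(A),\qquad G\big(D^\Sigma(A)\big)\subseteq D^\Sigma_{\rm tors}(B). \tag{4}$$

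## 3. Interchanging a sum and a product

Totalize the terms $C_s\otimes A_r\otimes M$ in three ways:
$$TM=\bigoplus_s\prod_r\ \subseteq\ T'M=\prod_r\bigoplus_s\ \subseteq\ IM=\prod_{r,s}.$$
Then $TM=G\hat FM$ and $IM=\hat G\hat FM$. Similarly, totalize the terms $A_r\otimes C_s\otimes N$ as
$$PN=\bigoplus_{r,s}\ \subseteq\ UN=\bigoplus_s\prod_r\ \subseteq\ U'N=\prod_r\bigoplus_s.$$
Then $PN=FGN$ and $U'N=\hat FGN$.

In each case the differential is $d_0+\delta$ with $\delta=\kappa+\mu$, where:

- $d_0=(-1)^s\,1\otimes1\otimes d$;
- $\kappa$ is, up to sign, the Koszul differential, and it sends $(r,s)$ to $(r+1,s-1)$;
- $\mu$ applies one arrow to the module, and it sends $(r,s)$ to $(r+1,s)$ for $M$ and to $(r,s-1)$ for $N$.

Let $\pi:IM\to M$ be the projection onto the $(0,0)$ term, and let $\iota:N\to PN$ be the inclusion of the $(0,0)$ term. Both are $S$-linear chain maps.

By (3), the inclusion $FM\to\hat FM$ gives a $B$-linear chain map $\eta:M\to IM$, and the inclusion $GN\to\hat GN$ gives an $A$-linear chain map $\varepsilon:PN\to N$. They satisfy $\pi\eta=1$ and $\varepsilon\iota=1$.

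We shall repeatedly use the fact that a complex is acyclic if $dh+hd$ is bijective for some $h$ of degree $-1$.

**Lemma 2.**

- *(a) The map $\eta:M\to IM$ is a K-injective resolution, and $\varepsilon:PN\to N$ is a K-projective resolution.*
- *(b) If $HM$ is torsion, then $\pi:T'M\to M$ is a quasi-isomorphism.*
- *(c) If every $H^nN$ is complete, then $\iota:N\to UN$ is a quasi-isomorphism.*

*Proof.* Choose $S$-bimodule contractions $h$ of the two Koszul complexes in positive weight. They send $(r,s)$ to $(r-1,s+1)$ and anticommute with $d_0$. On $\ker\pi$ and on $\operatorname{coker}\iota$ we therefore have
$$dh+hd=1+\theta,\qquad\theta=\mu h+h\mu .$$
For $M$, the map $\theta$ preserves $r$ and raises $s$ by one. For $N$, it preserves $s$ and lowers $r$ by one.

(a) The series $\sum_j(-\theta)^j$ inverts $1+\theta$ on the full product in the first case, and on the full direct sum in the second. Hence $\pi$ and $\iota$ are quasi-isomorphisms, and so are $\eta$ and $\varepsilon$.

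Let $L$ be acyclic. By (3),
$$\operatorname{Hom}_B(L,IM)=\prod_r\operatorname{Hom}_S(L,A_r\otimes M),\qquad \operatorname{Hom}_A(PN,L)=\prod_s\operatorname{Hom}_S(C_s\otimes N,L).$$
Each factor is acyclic for its own differential, and the remaining part of the differential raises the index by one. The approximation argument of Lemma 1 shows that both complexes are acyclic.

(b) Suppose first that $M$ itself is torsion. Then $\theta^j(c\otimes a\otimes m)\in C\otimes A\otimes B_jm$. So $\theta$ is locally nilpotent on $\bigoplus_s$ for each fixed $r$. Thus $1+\theta$ is bijective on $T'M\cap\ker\pi$, and this complex is acyclic.

In general, the $d_0$-cohomology of $T'M\cap\ker\pi$ is the corresponding complex for $HM$, which we have just shown to be exact for $\delta$. Let $\zeta$ be a cycle whose first nonzero column is $\zeta_r$. Then $d_0\zeta_r=0$, and $\delta\zeta_r$ is a $d_0$-boundary. Therefore $\zeta_r=\delta b+d_0b'$, where $b$ is a $d_0$-cycle in column $r-1$ and $b'$ lies in column $r$.

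The cycle $\zeta-d(b+b')$ starts in a later column. Iterate this step. Each column receives at most two corrections, so the corrections sum to an element of $T'M\cap\ker\pi$ with differential $\zeta$.

(c) Suppose first that the terms of $N$ are complete. Fix $s$, a vertex $x$ and a term $N^n$. Choose a basis of each $e_x(A_r\otimes C_s)e_{x'}$, omitting $r=0$ if $s=0$. The corresponding part of $UN/\iota N$ becomes a product $\prod_je_{x_j}N^n$.

On this product, $\theta$ is given by a matrix with entries in $A_1$. The matrix is row-finite because each $e_xA_r\otimes C_s$ is finite-dimensional. So $1+\theta$ has the form (2) and is bijective. Hence $UN/\iota N$ is acyclic.

In general, argue as in (b), using the columns indexed by $s$ and the last nonzero column of a cycle. Each step lowers that index, so the process terminates. ∎

**Proposition 3.** *The functor $G:D(A)\to D(B)$ is left adjoint to $\hat F$. The counit at $M$ is invertible if and only if $\pi:TM\to M$ is a quasi-isomorphism. The unit at $N$ is invertible if and only if $\iota:N\to U'N$ is a quasi-isomorphism.*

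*Proof.* By Lemma 2(a) and (3),
$$\operatorname{Hom}_{D(B)}(GN,M)=H^0\operatorname{Hom}_B(GN,IM)=H^0\operatorname{Hom}_A(PN,\hat FM)=\operatorname{Hom}_{D(A)}(N,\hat FM).$$
Following the identity maps through these bijections gives the counit and the unit:
$$TM\hookrightarrow IM\xleftarrow{\ \eta\ }M,\qquad N\xleftarrow{\ \varepsilon\ }PN\hookrightarrow U'N.$$
On cohomology, $\pi$ inverts $\eta$ and $\iota$ inverts $\varepsilon$. ∎

Call $M$ or $N$ *fixed* if its counit or unit is invertible. Any adjunction restricts to an equivalence between its fixed objects, and these form the largest pair of full subcategories on which it is an equivalence. Heuts [He] studies the analogous subcategories for algebras over operads.

The next lemma shows that the interchange of sum and product can be tested on cohomology.

**Lemma 4.** *If $T(HM)=T'(HM)$, then $TM\subseteq T'M$ is a quasi-isomorphism. If $U(HN)=U'(HN)$, then $UN\subseteq U'N$ is a quasi-isomorphism.*

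*Proof.* As a complex of $S$-modules, $M$ is the direct sum of $HM$ and a contractible complex. Choose an $S$-linear map $g$ with $dg+gd=1-\rho$, where $\rho$ is the projection onto $HM$. Put $h=(-1)^s\,1\otimes1\otimes g$.

By hypothesis, $1\otimes1\otimes\rho$ maps $T'M$ into $TM$. On $T'M/TM$ we therefore have
$$dh+hd=1+\theta,\qquad \theta=\delta h+h\delta.$$
The operator $\theta$ on $T'M$ raises $r$ by one and does not raise $s$. Hence $\sum_j(-\theta)^j$ is defined on $T'M$ and preserves $TM$. So $1+\theta$ is bijective on the quotient, which is thus acyclic.

For $N$, the same construction gives an operator $\theta$ that lowers $s$ by one and does not lower $r$. For any $r_0$, the components with $r\le r_0$ of a given element of $U'N$ have bounded $s$. So, for large $j$, its image under $\theta^j$ has no components with $r\le r_0$. The series is therefore defined on $U'N$. On each element of $UN$ it is a finite sum, so it preserves $UN$. Hence $U'N/UN$ is acyclic. ∎

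**Proof of Theorem A.** By (4), it suffices to show that all objects of the two categories are fixed. Choose $(a,b)\notin\Sigma$, and let $M\in D^\Sigma_{\rm tors}(B)$.

Consider a vertex and a degree with coordinates $(i,n)$. There, $C_s\otimes A_r\otimes HM$ involves only the components of $HM$ at $(i-r,n+s)$. It therefore vanishes when both $r\ge i-a$ and $s\ge b-n$.

Only finitely many $r\ge0$ satisfy $r<i-a$. So every element of $\prod_r\bigoplus_s$ has bounded $s$, that is, $T(HM)=T'(HM)$. By Lemmas 4 and 2(b), $M$ is fixed.

For $N\in D^\Sigma_{\rm cpl}(A)$, the same count gives $U(HN)=U'(HN)$. By Lemmas 4 and 2(c), $N$ is fixed. ∎

**Proof of Theorem B.** Assume (a) and (b), and suppose first that $\Sigma\ne\mathbb Z^2$.

If $\Sigma$ contains no line $\{i\}\times\mathbb Z$, then each cohomology module of a complex in $D^\Sigma(B)$ vanishes at the vertices with $|x|\ll0$. Such a module is torsion, because the arrows of $B$ lower $|x|$. If every $Be_x$ is finite-dimensional, then all $B$-modules are torsion.

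If $\Sigma$ contains no line $\mathbb Z\times\{n\}$, then each cohomology module of a complex in $D^\Sigma(A)$ vanishes at the vertices with $|x|\ll0$. For such a module, the geometric series inverting (2) is finite in each coordinate, so the module is complete. The same holds for every module if all $e_xA$ are finite-dimensional.

So the subscripts in Theorem A impose no condition, and that theorem gives the equivalence.

If $\Sigma=\mathbb Z^2$, then (a) and (b) say that, for each $x$, the spaces $e_xC_s$ and $e_xA_r$ vanish for large $s$ and $r$. Hence $TM=IM$ and $PN=U'N$. All objects are then fixed, by Lemma 2(a).

Conversely, suppose that $\hat F$ is an equivalence. Then so is its left adjoint $G$. By (4), all objects of $D^\Sigma(B)$ have torsion cohomology, and all objects of $D^\Sigma(A)$ have complete cohomology.

If $\Sigma$ contains $\{i\}\times\mathbb Z$, then the stalk complex $Be_x[-i]$ belongs to $D^\Sigma(B)$. So $Be_x$ is torsion, and hence finite-dimensional.

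If $\Sigma$ contains $\mathbb Z\times\{n\}$, then in the same way every $A$-module is complete. We now use Bass's argument for perfect rings. Suppose that $e_xA$ is infinite-dimensional. König's lemma gives arrows $\alpha_j:x_j\to x_{j-1}$, with $x_0=x$, such that $\alpha_1\cdots\alpha_j\neq0$ in $A$ for all $j$.

Let $X=\bigoplus_{j\ge0}Ae_{x_j}$, with generators $g_j$. Solve the system $\xi_j-\alpha_{j+1}\xi_{j+1}=g_j$ in $X$. Then
$$\xi_0\equiv\sum_{j<t}\alpha_1\cdots\alpha_jg_j\pmod{A_{\ge t}X}\qquad\text{for all }t.$$
So $\xi_0$ has a nonzero component in every summand of $X$, which is impossible. ∎

## 4. Proof of Theorem C

We introduce two further conditions.

- **(T)** Every torsion dg $B$-module is fixed.
- **(C)** Every complex of complete $A$-modules is fixed.

### Step 1. A second adjunction

Let $W$ be an $S$-module and $X$ a complete $A$-module. We claim that restriction gives a bijection
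$$\operatorname{Hom}_A\Big(\prod_rA_r\otimes W,\ X\Big)\cong\operatorname{Hom}_S(W,X). \tag{5}$$

By Lemma 2(c), $\iota$ identifies $X$ with $H^0(UX)$, which is a quotient of $\prod_rA_r\otimes X$. This identification is $A$-linear, since $\delta(1\otimes\alpha\otimes\xi)=\alpha\otimes\xi-1\otimes\alpha\xi$. We get an $A$-linear map $\sigma:\prod_rA_r\otimes X\to X$ with $\sigma(1\otimes\xi)=\xi$. Any $f:W\to X$ then extends to $\sigma\circ(1\otimes f)$.

For injectivity, let $\varphi$ be an $A$-linear map that vanishes on $W$, and let $Y$ be its image. The module $Y$ is complete. Local finiteness gives $\prod_{r\ge1}A_r\otimes W=A_1\prod_rA_r\otimes W$, so $Y=A_1Y$.

Write each element of each $e_xY$ as a finite $A_1$-linear combination of such elements. The family of all these elements then lies in the kernel of a map of the form (2). Hence $Y=0$, which proves (5).

Now let $M$ be torsion and let $N$ have complete terms. By (5) and (3),
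$$\operatorname{Hom}_A(\hat FM,N)=\operatorname{Hom}_A(FM,N)=\operatorname{Hom}_B(M,\hat GN)=\operatorname{Hom}_B(M,GN).$$
So on these categories $\hat F$ is *left* adjoint to $G$. Both functors preserve quasi-isomorphisms, so the adjunction descends to $D(\operatorname{Tors}B)$ and $D(\operatorname{Cpl}A)$.

The unit is $\eta:M\to TM$, and the counit is a map $\hat\varepsilon:U'N\to N$ extending $\varepsilon$. We have $\pi\eta=1$ and $\hat\varepsilon\iota=1$. So (T) says that this unit is invertible, and (C) says that this counit is invertible.

### Step 2. Conditions 1, (T) and (C) are equivalent

If $\hat FM$ is acyclic, then so is $TM=G\hat FM$. Hence so is $M$, which is a retract of $TM$ as a complex of $S$-modules. In the same way, if $GN$ is acyclic, then so are $U'N$ and its retract $N$.

Both functors of Step 1 therefore reflect isomorphisms. The triangle identities
$$G\hat\varepsilon\circ\eta_G=1,\qquad \hat\varepsilon_{\hat F}\circ\hat F\eta=1$$
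now show that the unit is invertible if and only if the counit is. Both are invertible exactly when $\hat F$ is an equivalence.

### Step 3. Condition 2 is equivalent to (T), and condition 3 to (C)

For torsion $L$ we have $\operatorname{Hom}_B(L,TM)=\operatorname{Hom}_B(L,IM)$. This complex is acyclic when $L$ is acyclic. Hence
$$\operatorname{Hom}_{D(\operatorname{Tors}B)}(L,TM)=H^0\operatorname{Hom}_B(L,IM)=\operatorname{Hom}_{D(B)}(L,M).$$
So $T$ is right adjoint to the functor in condition 2, with unit $\eta$. That functor is fully faithful exactly when (T) holds.

Dually, (5) gives $\operatorname{Hom}_A(U'N,L)=\operatorname{Hom}_A(PN,L)$ when $L$ has complete terms. So $U'$ is left adjoint to the functor in condition 3, with counit $\hat\varepsilon$. That functor is fully faithful exactly when (C) holds.

### Step 4. Condition 4 implies (T)

Regard $B_{x,t}$ as a dg module with zero differential. The complex $\operatorname{Hom}_B(B_{x,t},IM)$ is the part of $e_xIM$ with $s<t$. Therefore
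$$e_xH^n(TM)=\varinjlim_t\operatorname{Hom}_{D(B)}(B_{x,t},M[n]). \tag{6}$$

Since $B$ is Koszul and $B_{x,t}$ is finite-dimensional, $B_{x,t}$ has a resolution $L_\bullet$ by finitely generated graded projective modules. Take $t'$ and $\ell$ as in (P), and let $\Omega$ be the $\ell$-th syzygy. In the bounded derived category of graded modules there is a triangle
$$L_{<\ell}\to B_{x,t}\to\Omega[\ell]\to L_{<\ell}[1].$$
By (P), the composite $B_{x,t'}\to B_{x,t}\to\Omega[\ell]$ vanishes. So $B_{x,t'}\to B_{x,t}$ factors through $L_{<\ell}$.

After totalization, this map factors in $D(B)$ through a dg module $K$ that is a finite iterated extension of shifts of modules $Be_{x'}$. The functors $\operatorname{Hom}_{D(B)}(K,-[n])$ commute with directed unions of dg modules, by the five lemma.

Repeating this construction, we can rewrite the colimit (6) as a colimit of such functors. Hence $M\mapsto H(TM)$ commutes with directed unions.

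A torsion dg module is the directed union of its finite-dimensional dg submodules. For finite-dimensional $M$, only finitely many $s$ contribute in each degree. So $TM=IM$, and $M$ is fixed. Passing to the union proves (T).

### Step 5. (C) implies condition 5

Put $Z_j=e_xA/e_xA_{\ge j}$, and suppose that (P) fails for $A^{\rm op}$ at $(x,t)$. For each $\ell\ge2$, there is then a graded right module on which the map $\operatorname{Ext}^\ell(Z_t,-)\to\operatorname{Ext}^\ell(Z_{t+\ell},-)$ is nonzero. Let $X_\ell$ be its graded dual. The modules $Z_j$ have resolutions by finitely generated projectives, so dualizing shows that
$$\operatorname{Tor}_\ell^A(Z_{t+\ell},X_\ell)\to\operatorname{Tor}^A_\ell(Z_t,X_\ell)\quad\text{is nonzero.} \tag{7}$$

By Lemma 2(a), these Tor groups are computed by the complexes $Z_j\otimes C_\bullet\otimes X_\ell$. A fixed internal degree of (7) involves only finitely many degrees of $X_\ell$. We may therefore replace $X_\ell$ by a subquotient $(X_\ell)_{\ge a}/(X_\ell)_{>b}$ and keep (7). Then $X_\ell$ is complete.

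By (7), there is an element $c_\ell\in e_xA\otimes C_\ell\otimes X_\ell$ with two properties:

- $\delta c_\ell$ has components only in $r\ge t+\ell$;
- the image of $c_\ell$ in $Z_t\otimes C_\bullet\otimes X_\ell$ is not a boundary.

Let $N=\bigoplus_{\ell\ge2}X_\ell[-\ell]$, with zero differential. Its terms are complete. By the first property, $\zeta=\sum_\ell\delta c_\ell$ is a well-defined cycle of degree $1$ in $e_xU'N$. Since $H^1N=0$, condition (C) gives $\zeta=\delta b$ for some $b\in e_x(U'N)^0$.

Let $b_\ell\in\prod_re_xA_r\otimes C_\ell\otimes X_\ell$ be the components of $b$. Since $b\in\prod_r\bigoplus_s$, for large $\ell$ the element $b_\ell$ has no components with $r<t$.

Now $c_\ell-b_\ell$ is a cycle of degree $-\ell$ in $UX_\ell$, so it is a boundary by Lemma 2(c). Projecting to the quotient complex $r<t$ contradicts the second property.

### Step 6. Condition 5 implies condition 4

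Steps 4, 2 and 5 show that condition 4 implies condition 5 for every Koszul algebra. Apply this implication to $B^{\rm op}$, whose Koszul dual is $A^{\rm op}$. ∎

**Remark.** In [BHL], the support conditions are imposed on the terms of complexes before localizing. Our results also give that version, for any staircase without horizontal or vertical lines. Complexes with terms supported in such a staircase have torsion, respectively complete, terms, and $\hat F=F$ on them. The chain maps $\eta$ and $\hat\varepsilon$ of Step 1 stay within this class. They are quasi-isomorphisms because these complexes are fixed. Taking the wedges (1) recovers [BHL, Theorem 5.7].

## 5. Proof of Theorem D

### Part 1

Each listed property passes to opposite algebras. By Theorem C, it is enough to check (P) when $B$ has the property.

If $B$ is finite-dimensional, then $B_{x,t'}$ is projective for large $t'$. If $B$ has finite global dimension, take $\ell$ larger than that dimension.

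If $B$ is connected and commutative, then $\varinjlim_t\operatorname{Ext}^\ell(B/B_{\ge t},X)$ is a graded component of local cohomology. It vanishes for $\ell>\dim B_1$. So the canonical class in $\operatorname{Ext}^\ell(B/B_{\ge t},\Omega)$, where $\Omega$ is the $\ell$-th syzygy, dies at some $t'$. Every class with any coefficients is a pushforward of this one, so (P) holds. The same argument applies whenever local cohomology has finite cohomological dimension.

If $B$ is quadratic monomial, then $B_{\ge t}e_x=\bigoplus_\gamma B\gamma$, where $\gamma$ runs over the nonzero paths of length $t$ starting at $x$. If $\beta$ is an arrow with $\beta\gamma\ne0$, right multiplication by $\gamma$ is an isomorphism $B\beta\to B\beta\gamma$. So the inclusion $B\beta\gamma\subseteq B\gamma$ factors through the projective module $Be_{x'}$, where $x'$ is the endpoint of $\gamma$. Hence $B_{\ge t+1}e_x\subseteq B_{\ge t}e_x$ factors through a projective module. Thus (P) holds with $\ell=2$ and $t'=t+1$.

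### Part 2

The mechanism below is that of Neeman's example over dual numbers [Ne, Example 6.5], in which an infinite product fails to commute with localization.

Let $E=k[y,z]/(z^2)$ and $Y=E/(z)=k[y]$. Form the square-zero extension $E\oplus Yw$, where $E$ acts naturally on the left of $Yw$ and through its augmentation on the right.

The six relations of $B$ hold in this algebra. The words avoiding $zy,z^2,zw,wy,wz,w^2$ are $y^j$, $y^jz$ and $y^jw$. They span $B$ and are independent in $E\oplus Yw$. So $B=E\oplus Yw$, and the relations form a quadratic Gröbner basis. Hence $B$ is Koszul [Pr].

**Lemma 5.** *Let $X$ be a $Y$-module and $\ell\ge2$.*

- *The direct system $\operatorname{Ext}_B^\ell(B/B_{\ge t},X)$, $t\ge1$, has $X\xrightarrow{y}X\xrightarrow{y}\cdots$ as a retract.*
- *The inverse system $\operatorname{Tor}^B_\ell(X,B/B_{\ge t})$, $t\ge1$, has $X\xleftarrow{y}X\xleftarrow{y}\cdots$ as a retract.*

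*The same holds for the completions $\hat B=\prod_sB_s$ and $\hat Y=k[[y]]$.*

*Proof.* By dimension shifting, the groups are $\operatorname{Ext}_B^{\ell-1}(B_{\ge t},X)$ and $\operatorname{Tor}^B_{\ell-1}(X,B_{\ge t})$. Since $wB_{\ge1}=0$, there is a decomposition of left $B$-modules
$$B_{\ge t}=E_{\ge t}\oplus y^{t-1}Yw\qquad(t\ge1).$$
So the tower $(B_{\ge t})$ has $Y\xleftarrow{y}Y\xleftarrow{y}\cdots$ as a direct summand.

The composite $E\to B\to E$ is the identity. Hence, on $E$-modules, Ext and Tor over $E$ are natural retracts of Ext and Tor over $B$.

Finally, the resolution $\cdots\xrightarrow{z}E\xrightarrow{z}E$ of $Y$ identifies both $\operatorname{Ext}_E^{\ell-1}(Y,X)$ and $\operatorname{Tor}^E_{\ell-1}(X,Y)$ with $X$, compatibly with multiplication by $y$. The proof for the completions is identical. ∎

Take $X=Y$. Then $\operatorname{Ext}_B^\ell(k,Y)\to\operatorname{Ext}_B^\ell(B/B_{\ge t'},Y)$ is nonzero for all $t'$ and all $\ell\ge2$. These Ext groups are the direct sums of the graded Ext groups with coefficients in the shifts of $Y$. Moreover, vanishing in (P) for $\ell=1$ would imply vanishing for $\ell=2$, by dimension shifting. So (P) fails at $t=1$.

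The category of graded modules over the covering is a product of copies of the category of graded $B$-modules. So (P) fails for the covering as well.

By §4, some complex of torsion modules over the covering is not fixed. The adjunction of Proposition 3 therefore does not restrict to an equivalence between $D^{\mathbb Z^2}_{\rm tors}$ and $D^{\mathbb Z^2}_{\rm cpl}$.

### Part 3

Put $X_\ell=k[y]/(y^\ell)$ for $\ell\ge2$. In this part all modules are ungraded modules over $\hat B=\mathcal C^*$.

**Comodules.** The $\mathcal C$-comodules are the modules in which each element is killed by some $\hat B_{\ge t}$. Their inclusion is exact and has the right adjoint $\Gamma=\varinjlim_t\operatorname{Hom}(\hat B/\hat B_{\ge t},-)$. So $\Upsilon$ has the right adjoint $R\Gamma$. If $\Upsilon$ were fully faithful, we would have $M\cong R\Gamma M$ for every complex $M$ of comodules.

Take $M=\prod_{\ell\ge2}X_\ell[\ell]$. It is a complex of comodules with $H^0M=0$. The product of shifted injective resolutions of the $X_\ell$ is a K-injective resolution of $M$. Hence
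$$H^0R\Gamma M=\varinjlim_t\prod_{\ell\ge2}\operatorname{Ext}^\ell_{\hat B}(\hat B/\hat B_{\ge t},X_\ell).$$
By Lemma 5, this has $\big(\prod_\ell X_\ell\big)[y^{-1}]$ as a retract. The element $(1,1,\dots)$ is killed by no power of $y$, so this retract is nonzero. Thus $\Upsilon$ is not fully faithful.

**Contramodules.** The forgetful functor from $\mathcal C^{\rm op}$-contramodules to right $\hat B$-modules is exact and has a left adjoint $\Delta$ [P3]. So $\Theta$ has the left adjoint $L\Delta$. If $\Theta$ were fully faithful, we would have $L\Delta N\cong N$ for every complex $N$ of contramodules.

The functor $\Delta$ sends a free module $L=W\otimes_k\hat B$ to the free contramodule
$$\operatorname{Hom}_k(\mathcal C,W)=\varprojlim_tL/L\hat B_{\ge t}.$$
This identification is natural in $L$. Indeed, the kernel of the projection to $L/L\hat B_{\ge t}$ is $\Delta(L)B_t$, so all module maps between these completions are continuous.

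Take $N=\bigoplus_{\ell\ge2}X_\ell[-\ell]$. It is a complex of finite-dimensional contramodules with $H^1N=0$. Let $L$ be the direct sum of shifted free resolutions of the $X_\ell$. This is a K-projective resolution of $N$, so $L\Delta N=\varprojlim_t L/L\hat B_{\ge t}$. The Milnor sequence gives an injection
$${\varprojlim_t}^1\ \bigoplus_{\ell\ge2}\operatorname{Tor}_\ell^{\hat B}(X_\ell,\hat B/\hat B_{\ge t})\ \hookrightarrow\ H^1L\Delta N.$$

By Lemma 5, the left side has as a retract the $\varprojlim^1$ of the tower $X\xleftarrow{y}X\xleftarrow{y}\cdots$, where $X=\bigoplus_\ell X_\ell$. Let $1_\ell$ be the generator of $X_\ell$. The system
$$\xi_j-y\xi_{j+1}=1_{j+2}\qquad(j\ge0)$$
has no solution in $X$, because $\xi_0$ would have the nonzero component $y^{\ell-2}$ in every $X_\ell$. So this $\varprojlim^1$ is nonzero, and $H^1L\Delta N\ne0$. Thus $\Theta$ is not fully faithful. ∎

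## References

- [BGS] A. Beilinson, V. Ginzburg, W. Soergel, *Koszul duality patterns in representation theory*, J. Amer. Math. Soc. 9 (1996).
- [Bo] A. M. Bouhada, *A non-graded Koszul duality and its applications*, arXiv:2604.16805.
- [BHL] A. Bouhada, M. Huang, S. Liu, *Koszul duality for non-graded derived categories*, arXiv:1908.06153.
- [BHLL] A. Bouhada, M. Huang, Z. Lin, S. Liu, *A representation theoretic perspective of Koszul theory*, arXiv:2411.15449.
- [DG] W. Dwyer, J. Greenlees, *Complete modules and torsion modules*, Amer. J. Math. 124 (2002).
- [DGI] W. Dwyer, J. Greenlees, S. Iyengar, *Duality in algebra and topology*, Adv. Math. 200 (2006).
- [Fl] G. Fløystad, *Koszul duality and equivalences of categories*, arXiv:math/0012264.
- [He] G. Heuts, *Koszul duality and a conjecture of Francis–Gaitsgory*, arXiv:2408.06173.
- [Ke] B. Keller, *Koszul duality and coderived categories (after K. Lefèvre)*, preprint, 2003.
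- [MOS] V. Mazorchuk, S. Ovsienko, C. Stroppel, *Quadratic duals, Koszul dual functors, and applications*, arXiv:math/0603475.
- [Ne] A. Neeman, *The Grothendieck duality theorem via Bousfield's techniques and Brown representability*, J. Amer. Math. Soc. 9 (1996).
- [P1] L. Positselski, *Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence*, arXiv:0905.2621.
- [P2] L. Positselski, *Dedualizing complexes and MGM duality*, arXiv:1503.05523.
- [P3] L. Positselski, *Homological full-and-faithfulness of comodule inclusion and contramodule forgetful functors*, arXiv:2301.09561.
- [Pr] S. Priddy, *Koszul resolutions*, Trans. Amer. Math. Soc. 152 (1970).
- [VY] R. Vyas, A. Yekutieli, *Weak proregularity, weak stability, and the noncommutative MGM equivalence*, arXiv:1608.03543.
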